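\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\theoremstyle{plain}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restate}[1]{\renewcommand{\repname}{#1}\begin{repinner}}{\end{repinner}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4 \end{pmatrix}}

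\title[Luo's conjecture for non-geometric $3$--manifolds]{Luo's conjecture for knot exteriors and other non-geometric $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K31; Secondary 57K10, 20E26, 20H25}

\begin{document}

\begin{abstract}
Luo conjectured that every non-trivial element of a $3$--manifold group survives in $\PGL_2(R)$ for some finite commutative ring $R$. The known counterexamples are closed and have no hyperbolic pieces. We show that the conjecture fails for every prime non-geometric $3$--manifold with a Seifert fibered piece, and in particular for every composite knot. If that piece has hyperbolic base, the conjecture fails in all finite covers as well. For an arbitrary non-geometric manifold we prove that the conjecture is equivalent to the existence of a faithful representation into $\PGL_2$ of a field, and we deduce that it can fail when all pieces are hyperbolic. We also construct closed irreducible $3$--manifolds of arbitrarily large simplicial volume whose $\SL_2$ representations, over every field, all have cyclic image.
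\end{abstract}

\maketitle

\section{Introduction}

A representation of a finitely generated group into $\PGL_2(\C)$ can be written over a finitely generated ring. Reducing modulo ideals of finite index then gives homomorphisms to the groups $\PGL_2(R)$ with $R$ a finite commutative ring. When this is done for the holonomy of a hyperbolic $3$--manifold, the resulting finite quotients separate the elements of the fundamental group. All compact $3$--manifolds have residually finite fundamental group, by Hempel \cite{Hempel} and geometrization, but in general the quotients used are far less explicit.

Motivated by his work on Thurston's gluing equations over rings, Luo \cite{Luo} conjectured that the groups $\PGL_2(R)$ always suffice: for each non-trivial $\gamma\in\pi_1(M)$ there should be a finite commutative ring $R$ and a homomorphism $\pi_1(M)\to\PGL_2(R)$ that does not kill $\gamma$. This is equivalent to asking that $\pi_1(M)$ embed in $\PGL_2(R)$ for some commutative ring $R$, and we call such a group {\em $2$--linear}. Friedl, Gill and Tillmann \cite{FGT, GillErratum} found a closed graph manifold that is a counterexample. Recently Gill \cite{Gill} examined the geometric manifolds. He verified the conjecture for six of the eight geometries and showed that it fails for the Brieskorn spheres $\Sigma(2,3,5)$ and $\Sigma(2,3,7)$.

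To our knowledge, three forms of the conjecture have remained open: for knot groups, for manifolds with a hyperbolic piece, and up to finite covers. The last of these is consistent with both Brieskorn spheres (see Corollary~\ref{cor:virtual}). Over $\C$, Button \cite{Button} observed that a Seifert fibered piece prevents an embedding in $\SL_2(\C)$. That obstruction does not carry over to rings, since torus knot groups are $2$--linear.

We answer all three questions in the negative. Manifolds are compact, connected and orientable, with empty or toroidal boundary, and a {\em piece} is a piece of the JSJ decomposition.

\begin{restate}{Theorem~\ref{thm:seifert}}
Let $M$ be a prime non-geometric $3$--manifold with a Seifert fibered piece. Then $\pi_1(M)$ is not $2$--linear. If some Seifert fibered piece has hyperbolic base orbifold, then no finite index subgroup of $\pi_1(M)$ is $2$--linear.
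\end{restate}

The only Seifert fibered piece without a hyperbolic base is the twisted $I$--bundle over the Klein bottle. For knots we obtain the following.

\begin{restate}{Corollary~\ref{cor:knots}}
Luo's conjecture fails for the exterior of every composite knot and of every cable of a non-trivial knot, and for all finite covers of these exteriors. If a knot exterior has no hyperbolic piece, then it satisfies the conjecture if and only if the knot is trivial or a torus knot.
\end{restate}

The elements responsible can be written down. For instance, in the group $\langle \mu,x,y : \mu x\mu=x\mu x,\ \mu y\mu=y\mu y\rangle$ of the granny knot, the element
\[ \big[\,[(\mu x)^3,(\mu y)^3],\ x\mu^2x^{-1}\big] \]
is non-trivial but is killed by every homomorphism to every $\PGL_2(R)$. This comes from an elementary identity for commuting $2\times2$ matrices, Proposition~\ref{prop:identity}.

Together with Gill's work, Theorem~\ref{thm:seifert} decides the virtual form of the conjecture for all closed prime manifolds without hyperbolic pieces.

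\begin{restate}{Corollary~\ref{cor:virtual}}
A closed prime $3$--manifold with no hyperbolic piece has a finite cover satisfying Luo's conjecture if and only if it is geometric.
\end{restate}

Gill's positive results make essential use of zero divisors and nilpotent elements. We show that these are of no help for non-geometric manifolds.

\begin{restate}{Theorem~\ref{thm:field}}
Let $M$ be a non-geometric $3$--manifold, not necessarily prime. Then $\pi_1(M)$ is $2$--linear if and only if it embeds in $\PGL_2(k)$ for some field $k$.
\end{restate}

This gives access to manifolds all of whose pieces are hyperbolic. Let $D_n$ be the union of two figure eight knot exteriors, glued so that the meridians agree and the longitudes differ by $n$ meridians. Button \cite{Button} showed that for unions of two figure eight knot exteriors, the existence of an embedding in $\SL_2(\C)$ depends on the gluing. The same is true over all commutative rings.

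\begin{restate}{Theorem~\ref{thm:doubles}}
The group $\pi_1(D_n)$ is $2$--linear if and only if $n=0$.
\end{restate}

Finally, one may ask whether a hyperbolic piece at least guarantees one irreducible representation into $\SL_2(\C)$. Such representations exist for integer homology spheres other than $S^3$ \cite{Zentner}, and for further classes of rational homology spheres \cite{GSZ}. Motegi \cite{Motegi} found Haken manifolds with none, and his examples are graph manifolds. Sivek and Zentner \cite{SZ} found hyperbolic manifolds with no irreducible representation into $\SU(2)$, but these still have their holonomy in $\SL_2(\C)$.

\begin{restate}{Theorem~\ref{thm:cyclic}}
There are closed irreducible $3$--manifolds $Y$ of arbitrarily large simplicial volume such that, for every field $k$, every homomorphism $\pi_1(Y)\to\SL_2(k)$ has finite cyclic image.
\end{restate}

We do not obtain a complete classification. When all pieces are hyperbolic, Theorem~\ref{thm:field} reduces Luo's conjecture to a question about fields and Theorem~\ref{thm:doubles} shows that both answers occur, but we cannot decide it for a general gluing.

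\begin{question}
Which prime $3$--manifolds with only hyperbolic pieces have a fundamental group that embeds in $\PGL_2$ of a field? Does each have a finite cover with this property?
\end{question}

\subsection{Organization}

Section~\ref{section:manifolds} records the facts about non-geometric manifolds and their groups that we need. Section~\ref{section:rings} discusses $2$--linear groups and proves the matrix identity. In Section~\ref{section:seifert} we apply it to manifolds with a Seifert fibered piece, to knots, and to right-angled Artin groups. Section~\ref{section:fields} contains the reduction to fields and the calculation for $D_n$. In Section~\ref{section:lens} we use lens space surgeries to prove Theorem~\ref{thm:cyclic}.

\section{Non-geometric $3$--Manifolds}\label{section:manifolds}

Our general reference for this section is \cite{AFW}. We write $[b,c]=bcb^{-1}c^{-1}$.

\subsection{Geometry}

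\begin{definition}
A $3$--manifold is {\em non-geometric} if it is not Seifert fibered, is not a Sol manifold, and its interior does not carry a complete hyperbolic metric of finite volume.
\end{definition}

By geometrization there are two kinds of non-geometric manifolds. The first are the non-trivial connected sums other than $\R P^3\#\R P^3$. The second are the irreducible manifolds, other than Sol manifolds, whose JSJ decomposition is non-trivial. A manifold of the second kind has torsion-free fundamental group, and its pieces are $\pi_1$--injective. Each piece is hyperbolic, or is Seifert fibered over a hyperbolic orbifold, or is the twisted $I$--bundle $N$ over the Klein bottle. We use the presentation
\begin{equation}\label{eq:klein}
\pi_1(N)=\langle \alpha,\beta : \alpha\beta\alpha^{-1}=\beta^{-1}\rangle, \qquad \pi_1(\partial N)=\langle\alpha^2,\beta\rangle .
\end{equation}
Both $N$ and any union of two copies of $N$ along their boundaries are geometric. So the pieces of a prime non-geometric manifold are not all copies of $N$.

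\begin{lemma}\label{lemma:centralizer}
Let $S$ be a Seifert fibered piece of a prime non-geometric manifold. Then $\pi_1(S)$ has an element of infinite order with non-abelian centralizer. If $S$ has hyperbolic base, then so does every finite index subgroup of $\pi_1(S)$.
\end{lemma}

\begin{proof}
For $S=N$ take the central element $\alpha^2$. If the base is hyperbolic, then every finite cover of $S$ is in turn finitely covered by $F\times S^1$, where $F$ is a surface with boundary and $\chi(F)<0$. Take the class of the circle factor.
\end{proof}

\subsection{Algebra}

We use the following results on acylindrically hyperbolic groups.
\begin{itemize}
\item Infinite normal subgroups and finite index subgroups of an acylindrically hyperbolic group are acylindrically hyperbolic. Such a group has no infinite amenable normal subgroup and is not a direct product of two infinite groups \cite[Corollary 1.5 and \S7]{Osin}.
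\item If $M$ is a compact irreducible $3$--manifold, then $\pi_1(M)$ is acylindrically hyperbolic, or $\pi_1(M)$ is virtually polycyclic, or $M$ is Seifert fibered \cite[Corollary 2.9]{MO}.
\end{itemize}

\begin{lemma}\label{lemma:normal}
Let $\Gamma$ be acylindrically hyperbolic with no non-trivial finite normal subgroup. If $H_1$ and $H_2$ are non-trivial normal subgroups of $\Gamma$, then $[H_1,H_2]\neq1$.
\end{lemma}

\begin{proof}
Suppose $H_1$ and $H_2$ commute. Then $H_1\cap H_2$ is abelian and normal, hence finite, hence trivial. So $H_1H_2\cong H_1\times H_2$ is an infinite normal subgroup of $\Gamma$ that is a direct product of two infinite groups. This is impossible.
\end{proof}

\begin{lemma}\label{lemma:acyl}
If $M$ is non-geometric, then $\pi_1(M)$ satisfies the hypotheses of Lemma~\ref{lemma:normal}. If $M$ is also prime, so does every finite index subgroup of $\pi_1(M)$.
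\end{lemma}

\begin{proof}
If $M$ is not prime, then $\pi_1(M)$ is a non-trivial free product other than $\Z/2\Z*\Z/2\Z$. Its action on the Bass--Serre tree is minimal and non-elementary with trivial edge stabilizers, which gives both hypotheses.

Suppose $M$ is prime. An irreducible manifold with virtually polycyclic fundamental group is Seifert fibered or a Sol manifold \cite{AFW}. Hence $\pi_1(M)$ is acylindrically hyperbolic. It is also torsion-free, and both properties pass to finite index subgroups.
\end{proof}

\section{Matrices over Commutative Rings}\label{section:rings}

All rings are commutative with identity, and $\PGL_2(R)=\GL_2(R)/R^\times$.

\subsection{$2$--Linear Groups}

\begin{definition}
A group is {\em $2$--linear} if it embeds in $\PGL_2(R)$ for some ring $R$.
\end{definition}

Since $\prod_i\PGL_2(R_i)=\PGL_2(\prod_iR_i)$, the class of $2$--linear groups is closed under subgroups and arbitrary direct products. The next lemma identifies Luo's conjecture for $M$ with the $2$--linearity of $\pi_1(M)$.

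\begin{lemma}[\cite{FGT}; see also {\cite[\S2]{Gill}}]
A finitely generated group is $2$--linear if and only if each of its non-trivial elements survives under a homomorphism to $\PGL_2(R)$ for some finite ring $R$.
\end{lemma}

\subsection{Commuting Matrices}

\begin{definition}
For a $2\times2$ matrix $X=(x_{ij})$ over $R$ put
\[ (X_1,X_2,X_3)=(x_{11}-x_{22},\ x_{12},\ x_{21}). \]
Let $\mathcal I(X)$ be the ideal generated by $X_1,X_2,X_3$. Let $\mathcal J(X,Y)$ be the ideal generated by the elements $X_iY_j-X_jY_i$.
\end{definition}

Thus $X$ is a scalar matrix plus a matrix with entries in $\mathcal I(X)$. Multiplying out gives
\begin{equation}\label{eq:bracket}
XY-YX=\mat{X_2Y_3-X_3Y_2}{X_1Y_2-X_2Y_1}{X_3Y_1-X_1Y_3}{X_3Y_2-X_2Y_3},
\end{equation}
so $\mathcal J(X,Y)$ is the ideal generated by the entries of $XY-YX$.

\begin{lemma}\label{lemma:ideals}
If $X$ commutes with both $B$ and $C$, then $\mathcal I(X)\,\mathcal J(B,C)=0$.
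\end{lemma}

\begin{proof}
By \eqref{eq:bracket} we have $X_iB_j=X_jB_i$ and $X_iC_j=X_jC_i$ for all $i$ and $j$. Therefore
\[ X_i(B_jC_l-B_lC_j)=X_jB_iC_l-X_lB_iC_j=B_i(X_jC_l-X_lC_j)=0. \qedhere\]
\end{proof}

\begin{prop}\label{prop:identity}
Let $R$ be any ring and let $a,b,c,g\in\PGL_2(R)$. If $a$ commutes with both $b$ and $c$, then
\[ \big[\,[b,c],\ ga^2g^{-1}\big]=1. \]
\end{prop}

\begin{proof}
Choose lifts $A,B,C,G\in\GL_2(R)$. Then $AB=uBA$ for some $u\in R^\times$, and taking determinants gives $u^2=1$. Hence $X=A^2$ commutes with $B$. In the same way $X$ commutes with $C$.

We have $[B,C]=I+P$, where $P=(BC-CB)B^{-1}C^{-1}$ has entries in $\mathcal J(B,C)$. We also have $GXG^{-1}=sI+Q$, where $s\in R$ and $Q$ has entries in $\mathcal I(X)$. By Lemma~\ref{lemma:ideals}, $PQ=QP=0$. So $[B,C]$ commutes with $GXG^{-1}$.
\end{proof}

\begin{remark}
Over a field, Proposition~\ref{prop:identity} expresses the familiar transitivity of commutation. The same implication therefore holds in residually free groups, where such arguments go back to Baumslag \cite{Baumslag}. The point of Lemma~\ref{lemma:ideals} is that nilpotent elements do not disturb it. The proof applies equally to $\GL_2(R)$.
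\end{remark}

\begin{cor}\label{cor:obstruction}
Let $\Gamma$ be acylindrically hyperbolic with no non-trivial finite normal subgroup. If some $a\in\Gamma$ with $a^2\ne1$ has non-abelian centralizer, then $\Gamma$ is not $2$--linear.
\end{cor}

\begin{proof}
Choose $b$ and $c$ commuting with $a$ such that $[b,c]\neq1$. By Lemma~\ref{lemma:normal}, the normal closures of $[b,c]$ and $a^2$ do not commute. Hence $\gamma=[[b,c],ga^2g^{-1}]$ is non-trivial for some $g\in\Gamma$. By Proposition~\ref{prop:identity}, every homomorphism $\Gamma\to\PGL_2(R)$ kills $\gamma$.
\end{proof}

\section{Manifolds with a Seifert Fibered Piece}\label{section:seifert}

\begin{thm}\label{thm:seifert}
Let $M$ be a prime non-geometric $3$--manifold with a Seifert fibered piece. Then $\pi_1(M)$ is not $2$--linear. If some Seifert fibered piece has hyperbolic base orbifold, then no finite index subgroup of $\pi_1(M)$ is $2$--linear.
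\end{thm}

\begin{proof}
Let $S$ be the piece. Let $\Gamma=\pi_1(M)$ or, if $S$ has hyperbolic base, let $\Gamma$ be any finite index subgroup of $\pi_1(M)$. By Lemma~\ref{lemma:centralizer}, the group $\Gamma\cap\pi_1(S)$ has an element of infinite order with non-abelian centralizer. By Lemma~\ref{lemma:acyl} we may apply Corollary~\ref{cor:obstruction} to $\Gamma$.
\end{proof}

\subsection{Knots}

\begin{cor}\label{cor:knots}
Luo's conjecture fails for the exterior of every composite knot and of every cable of a non-trivial knot, and for all finite covers of these exteriors. If a knot exterior has no hyperbolic piece, then it satisfies the conjecture if and only if the knot is trivial or a torus knot.
\end{cor}

\begin{proof}
The exteriors in the first statement are non-geometric and have a composing space or a cable space as a piece. These have hyperbolic base, so Theorem~\ref{thm:seifert} applies.

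A knot exterior with no hyperbolic piece is either non-geometric, in which case Theorem~\ref{thm:seifert} applies again, or the exterior of a trivial or torus knot. The group $\Z$ is $2$--linear. The torus knot group $\langle x,y:x^p=y^q\rangle$ embeds in $(\Z/p\Z*\Z/q\Z)\times\Z$ by means of its central quotient and its abelianization. Both factors are subgroups of $\PGL_2(\R)$.
\end{proof}

For composite knots the argument can be made explicit and does not need Section~\ref{section:manifolds}.

\begin{prop}\label{prop:explicit}
Let $K_1$ and $K_2$ be non-trivial knots with groups $G_1$ and $G_2$. Write the group of $K_1\#K_2$ as $G_1*_{\langle\mu\rangle}G_2$, where $\mu$ is the meridian. Let $b_i\in G_i-\langle\mu\rangle$ commute with $\mu$; for example, $b_i$ may be the longitude. Then some $g\in G_1$ does not commute with $\mu^2$, and for any such $g$ the element
\[ \gamma=\big[\,[b_1,b_2],\ g\mu^2g^{-1}\big] \]
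is non-trivial and is killed by every homomorphism to every $\PGL_2(R)$.
\end{prop}

\begin{proof}
The center of $G_1$ is trivial unless $K_1$ is a $(p,q)$ torus knot \cite{BZ}, in which case it is generated by an element homologous to $\mu^{\pm pq}$. So $\mu^2$ is not central, and $g$ exists.

Put $\nu=g\mu^2g^{-1}$. If $\nu$ were in $\langle\mu\rangle$, then abelianizing would give $\nu=\mu^2$. Thus $\nu\in G_1-\langle\mu\rangle$. Now
\[ \gamma=b_1\,b_2\,b_1^{-1}\,b_2^{-1}\,\nu\,b_2\,b_1\,b_2^{-1}\,(b_1^{-1}\nu^{-1}). \]
The first eight factors lie alternately in $G_1-\langle\mu\rangle$ and $G_2-\langle\mu\rangle$, and the last lies in $G_1$. So $\gamma\ne1$ by the normal form theorem. Proposition~\ref{prop:identity} gives the rest.
\end{proof}

The element displayed in the introduction is the case where $K_1$ and $K_2$ are trefoils and $b_i$ generates the center of $G_i$.

\subsection{Finite Covers}

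\begin{cor}\label{cor:virtual}
A closed prime $3$--manifold with no hyperbolic piece has a finite cover satisfying Luo's conjecture if and only if it is geometric.
\end{cor}

\begin{proof}
If $M$ is non-geometric, then its pieces are Seifert fibered and are not all copies of $N$. So Theorem~\ref{thm:seifert} applies to every finite cover.

Suppose $M$ is geometric. Gill \cite{Gill} proves that $\pi_1(M)$ is $2$--linear when the geometry is neither $S^3$ nor $\widetilde{\SL}_2$. A spherical manifold is finitely covered by $S^3$. An $\widetilde{\SL}_2$ manifold is finitely covered by an oriented circle bundle $M'$, with Euler number $e\neq0$, over a closed orientable hyperbolic surface $F$. Let $L$ be the circle bundle over the torus with Euler number $e$. Then $M'$ is the pullback of $L$ under a degree one map from $F$ to the torus. The induced homomorphism $\pi_1(M')\to\pi_1(F)\times\pi_1(L)$ is injective, because the second coordinate is injective on the fiber subgroup. The first factor is Fuchsian. The second is $2$--linear because $L$ is a Nil manifold.
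\end{proof}

\subsection{Right-angled Artin Groups}

Many $3$--manifold groups virtually embed in right-angled Artin groups \cite{AFW}, so one might hope to obtain $2\times2$ representations from such embeddings. The same obstruction determines exactly which of these groups are $2$--linear.

\begin{prop}
A finitely generated right-angled Artin group is $2$--linear if and only if it is a direct product of free products of free abelian groups.
\end{prop}

\begin{proof}
Free products of free abelian groups of finite rank are residually free \cite{Baumslag}. So they, and their direct products, embed in products of free groups and are $2$--linear.

Conversely, suppose the group is $2$--linear. Write its defining graph as a join of graphs $\Delta_i$ that are not themselves joins. The group is the direct product of the corresponding groups $A(\Delta_i)$. If $\Delta_i$ has at least two vertices, then $A(\Delta_i)$ is torsion-free and acylindrically hyperbolic \cite[\S2]{MO}. By Corollary~\ref{cor:obstruction}, any two neighbors of a vertex of $\Delta_i$ are then adjacent. So each $\Delta_i$ is a disjoint union of complete graphs.
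\end{proof}

\section{Fields and Hyperbolic Pieces}\label{section:fields}

\subsection{Reduction to a Field}

The passage to minimal primes in the next proof is a standard device for linear groups over Noetherian rings; see \cite[Chapter 13]{Wehrfritz}.

\begin{thm}\label{thm:field}
Let $M$ be a non-geometric $3$--manifold, not necessarily prime. Then $\pi_1(M)$ is $2$--linear if and only if it embeds in $\PGL_2(k)$ for some field $k$.
\end{thm}

\begin{proof}
One direction is immediate. Suppose that $\Gamma=\pi_1(M)$ embeds in $\PGL_2(R)$. Lift finitely many generators of $\Gamma$ to $\GL_2(R)$, and replace $R$ by the subring generated by the entries of these matrices and their inverses. Then $R$ is Noetherian. It has finitely many minimal primes $\mathfrak p_1,\dots,\mathfrak p_r$, and their intersection $\mathfrak n$ is a nilpotent ideal.

Let $H_i$ be the kernel of $\Gamma\to\PGL_2(R/\mathfrak p_i)$, and let $H=\bigcap_iH_i$. A matrix representing an element of $H$ is scalar modulo $\mathfrak n$. After multiplication by a unit it therefore lies in the group $I+M_2(\mathfrak n)$, which is nilpotent. So $H$ is nilpotent. Its center is an abelian normal subgroup of $\Gamma$, and is trivial by Lemmas~\ref{lemma:normal} and~\ref{lemma:acyl}. Hence $H=1$.

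The same lemmas show that two non-trivial normal subgroups of $\Gamma$ meet non-trivially, since their intersection contains their commutator. So some $H_i$ is trivial. Take $k$ to be the field of fractions of $R/\mathfrak p_i$.
\end{proof}

\subsection{The Figure Eight Knot in Arbitrary Characteristic}

Let
\[ G=\langle \mu,\nu : w\mu=\nu w\rangle,\qquad w=\mu\nu^{-1}\mu^{-1}\nu, \]
be the figure eight knot group. Let $\lambda$ be the longitude commuting with the meridian $\mu$.

\begin{lemma}\label{lemma:eight}
Let $k$ be an algebraically closed field and let $\rho\colon G\to\SL_2(k)$ be irreducible. Put $U=\rho(\mu)$, $L=\rho(\lambda)$ and $x=\tr U$.
\begin{enumerate}
\item $\tr L=x^4-5x^2+2$.
\item If $k$ has characteristic zero and $x=2$, then $L=-\big(I+\tau(U-I)\big)$, where $\tau^2=-12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow Riley \cite{Riley84}. The generators are conjugate and their images have no common eigenvector. So after conjugation
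\[ U=\mat{m}{1}{0}{m^{-1}},\qquad V=\rho(\nu)=\mat{m}{0}{-t}{m^{-1}}. \]
The first row of $W=\rho(w)$ is $\big((1+t)^2-m^2t,\ m-(1+t)m^{-1}\big)$. Hence the $(1,2)$ entry of $WU-VW$ is
\[ \varphi(m,t)=t^2+(3-m^2-m^{-2})(t+1), \]
and this must vanish. Over $\C$ every zero of $\varphi$ defines a representation \cite{Riley84}, and for these (1) is the $A$--polynomial equation of the figure eight knot \cite{CCGLS}.

The difference of the two sides of (1) is given by an element of $\Z[m^{\pm1},t]$ that does not depend on $k$. Divide it by $\varphi$, which is monic in $t$. The remainder has degree at most one in $t$, and for generic $m\in\C$ it vanishes at both of the distinct roots of $\varphi$. So the remainder is zero, and (1) holds over every field.

In case (2) we have $m=1$ and $t^2+t+1=0$. This is the holonomy representation or its Galois conjugate, for which the cusp shape is $\pm2\sqrt{-3}$ \cite{Riley75}.
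\end{proof}

\subsection{Twisted Doubles}

\begin{definition}
For $n\in\Z$, let $D_n$ be the union of two figure eight knot exteriors, with meridians $\mu_i$ and longitudes $\lambda_i$, glued so that $\mu_2=\mu_1$ and $\lambda_2=\lambda_1\mu_1^n$.
\end{definition}

The manifold $D_n$ is closed and irreducible, and its two pieces are hyperbolic. Its first homology is $\Z/n\Z$. The positive half of the next theorem is the standard amalgamation argument of Shalen \cite{Shalen}, used in this setting by Button \cite{Button}.

\begin{thm}\label{thm:doubles}
The group $\pi_1(D_n)$ is $2$--linear if and only if $n=0$.
\end{thm}

\begin{proof}
Suppose that $n\neq0$ and that $\pi_1(D_n)$ is $2$--linear. By Theorem~\ref{thm:field} it embeds in $\PGL_2(k)=\PSL_2(k)$ for an algebraically closed field $k$. Let $U\in\SL_2(k)$ be either lift of the image of $\mu_1=\mu_2$. In each copy of $G$, the lift of $w$ does not depend on the signs of the lifts of $\mu$ and $\nu$. So we may choose the lift of $\nu$ to satisfy the relation. This gives two representations $G\to\SL_2(k)$ sending $\mu$ to $U$. They are irreducible because they are faithful and $G$ is not solvable. Let $L_1$ and $L_2$ be the images of $\lambda$. By the gluing and Lemma~\ref{lemma:eight}(1),
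\[ L_2=\pm L_1U^n \qquad\text{and}\qquad \tr L_1=\tr L_2 . \]

If $U$ has distinct eigenvalues, then $U$, $L_1$ and $L_2$ are simultaneously diagonalizable. Equality of traces gives $L_2=L_1^{\pm1}$. So either $\mu_1^n$ or $\lambda_1^2\mu_1^n$ has trivial image in $\PSL_2(k)$. Both elements are non-trivial because the gluing torus is incompressible, and this is a contradiction.

Otherwise we may choose the lift $U$ to be unipotent. It has infinite order, so $k$ has characteristic zero. By Lemma~\ref{lemma:eight}(2), $L_i=-(I+\tau_i(U-I))$ with $\tau_i=\pm2\sqrt{-3}$. Then $n=\tau_2-\tau_1\in\{0,\pm4\sqrt{-3}\}$, which is again a contradiction.

Now let $n=0$. Realize $G$ in $\SL_2(\Q(\sqrt{-3}))$ by its holonomy, with the peripheral subgroup $P$ as the stabilizer of $\infty$. The lower left entry $c(g)$ is then non-zero for all $g\in G-P$. Let $T=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ with $s\in\C$ transcendental. Since $T$ centralizes $P$, the inclusion of $G$ and its conjugate by $T$ define a homomorphism on $\pi_1(D_0)=G*_PG$. Up to a power of $T$ at each end, the image of a reduced word has the form
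\[ g_1T^{\pm1}g_2T^{\mp1}\cdots g_r, \qquad g_i\in G-P. \]
Its lower left entry is a polynomial in $s$ of degree $r-1$ with leading coefficient $\pm c(g_1)\cdots c(g_r)$. The powers of $T$ at the ends do not change this entry. So the image is not scalar, and $\pi_1(D_0)$ embeds in $\PGL_2(\C)$.
\end{proof}

\section{Lens Space Surgeries and Cyclic Representations}\label{section:lens}

Motegi \cite{Motegi} glued two torus knot exteriors so that the Seifert fiber of each is the meridian of the other. We use a gluing of the same kind, with a hyperbolic knot exterior on one side and $N$ on the other.

\begin{definition}
Let $K\subset S^3$ be a hyperbolic knot with exterior $E$, meridian $\mu$ and longitude $\lambda$. Suppose that the filling of $E$ along $\mu^r\lambda$ is a lens space, where $r$ is a non-zero integer. Define $Y_{K,r}=E\cup N$ by the identifications
\[ \alpha^2=\mu,\qquad \beta=\mu^r\lambda, \]
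in the notation of \eqref{eq:klein}.
\end{definition}

The manifold $Y_{K,r}$ is closed and irreducible, with pieces $E$ and $N$. Its first homology is generated by $\alpha$ and $\beta$ subject to $\beta=2r\alpha$ and $2\beta=0$. So it is cyclic of order $4|r|$.

\begin{prop}\label{prop:cyclic}
For every field $k$, every homomorphism $\rho\colon\pi_1(Y_{K,r})\to\SL_2(k)$ has finite cyclic image.
\end{prop}

\begin{proof}
It suffices to show that the image is abelian, and we may assume that $k$ is algebraically closed. Put $A=\rho(\alpha)$ and $B=\rho(\beta)$. By the Cayley--Hamilton theorem,
\[ \rho(\mu)=A^2=(\tr A)A-I . \]

Suppose that $\tr A=0$. Then $\rho(\mu)=-I$. Since $\mu$ normally generates $\pi_1(E)$, we have $\rho(\pi_1(E))\subset\{\pm I\}$. In particular $B=\pm I$, and the image of $\rho$ is generated by $A$.

Suppose that $\tr A\neq0$. Since $B$ commutes with $A^2$, it commutes with $A$. The relation in \eqref{eq:klein} then gives $B^2=I$. If the characteristic is not two, this forces $B=\pm I$. In characteristic two, $\tr A\ne0$ means that $A$ has distinct eigenvalues, so $B$ is diagonalizable and $B=I$. In either case the induced homomorphism $\pi_1(E)\to\PSL_2(k)$ factors through the fundamental group of the lens space, which is cyclic and generated by $\mu$. Hence the image of $\rho$ lies in the abelian group $\langle A,-I\rangle$.
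\end{proof}

\begin{thm}\label{thm:cyclic}
There are closed irreducible $3$--manifolds $Y$ of arbitrarily large simplicial volume such that, for every field $k$, every homomorphism $\pi_1(Y)\to\SL_2(k)$ has finite cyclic image.
\end{thm}

\begin{proof}
Baker \cite{Baker} showed that there are hyperbolic knots in $S^3$ of arbitrarily large volume that have an integral lens space surgery. The simplicial volume of $Y_{K,r}$ is a fixed multiple of the volume of its hyperbolic piece $E$. Now apply Proposition~\ref{prop:cyclic}.
\end{proof}

\begin{remark}
For the $(-2,3,7)$ pretzel knot and $r=18$ we obtain a manifold with first homology $\Z/72\Z$. Proposition~\ref{prop:cyclic} concerns $\SL_2$ only. It makes no claim about representations into $\PSL_2$ that do not lift.
\end{remark}

\end{document}
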